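\documentclass{article}
\usepackage{amsmath,amssymb}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\cE{{\cal E}}
\def\Tr{\mathop{\rm Tr}}
\def\g{\gamma}
\def\vep{\varepsilon}

\title{SCHUR MULTIPLIER NORM OF SPARSE RANDOM MATRICES AND WEIGHTS ON ROOTED TREES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_{N,p}$ be a random $N\times N$ matrix of zeros and ones, symmetric or not, with independent entries equal to one with probability $p/N$. We find the asymptotic value of its Schur multiplier norm, also known as the factorization norm $\g_2$.

For fixed $p$ the norm converges to a constant $\Gamma(p)$ given by a variational problem on the Poisson Galton--Watson tree. There is a critical value $p_c$, strictly above the percolation threshold, such that $\Gamma(p)=2$ for $p\le p_c$ and $\Gamma$ increases strictly afterwards. The extremal weights are localized below $p_c$ and delocalized above it. If $p(1-p/N)\to\infty$, however slowly, the norm is asymptotic to $\frac{8}{3\pi}\sqrt{p(1-p/N)}$.
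\end{abstract}

\noindent{\it AMS Classification numbers (2020):} 60B20 (primary); 15A60, 05C80, 47L25 (secondary)

\noindent{\it Key words:} random matrices; Schur multipliers; factorization norm; local convergence; Galton--Watson trees.

\section{Introduction}

Entrywise multiplication $X\mapsto A\circ X$ by a fixed matrix $A$ has been studied since the work of Schur. Its norm with respect to the operator norm is
$$
\g(A)=\max\{\|A\circ X\|:\ \|X\|\le1\}. \eqno(1.1)
$$
By a theorem of Grothendieck \cite[Theorem 5.1]{P}, this is the least value of $\max_x\|a_x\|\max_y\|b_y\|$ over all representations $A(x,y)=\langle a_x,b_y\rangle$. Under the name $\g_2$, the same quantity is used in communication complexity \cite{LMSS} and in discrepancy theory \cite{MNT}.

Matrices of zeros and ones correspond to idempotent multipliers. Their norms form a set that has gaps near $1$ \cite{L1} and contains a half-line \cite{L2}. Exact values are known mainly for small or highly symmetric patterns \cite{DD,HSS,L1,M}.

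We ask for the norm of a typical idempotent. Let
$$
A_{N,p}(x,y)=\begin{cases}1&\text{with probability }p/N,\\ 0&\text{with probability }1-p/N,\end{cases}
\qquad x,y=1,\dots,N. \eqno(1.2)
$$
We treat two ensembles together. In ensemble (I) all entries are independent. In ensemble (S) the entries above the diagonal are independent, and the matrix is symmetric with zero diagonal. Thus (S) is the adjacency matrix of the Erd\H{o}s--R\'enyi graph.

The average norm of a dense random idempotent was estimated by Doust \cite{D} and by Levene \cite[Section 8]{L1}. For $p=N/2$ it has order $\sqrt N$; see also \cite{LMSS}. For sparse patterns, Balla, Hambardzumyan and Tomon \cite{BHT} proved that the norm of a bipartite graph without $4$-cycles is the square root of its degeneracy, up to constant factors. These results give orders of magnitude.

The usual way to an exact constant is the pair of bounds
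$$
N^{-1}\Tr|A|\ \le\ \g(A)\ \le\ \max_x|A|(x,x),\qquad |A|=(A^2)^{1/2}, \eqno(1.3)
$$
valid for symmetric $A$ \cite{M,DD}. They agree when the diagonal of $|A|$ is nearly constant. For bi-orthogonally invariant ensembles, $\g$ is indeed asymptotic to the normalized trace norm \cite{GLPV}, and the same reasoning applies to (1.2) when $p$ is large enough for a local semicircle law to hold at every site.

It does not apply when $p=o(\log N)$. Some rows then contain far more than $p$ ones. They determine the operator norm when $p$ is bounded \cite{KS}, and they spoil the upper bound in (1.3). For bounded $p$ the lower bound is not sharp in general either.

In this paper we determine the leading term of $\g(A_{N,p})$ for every fixed $p$ and for every rate of growth of $p(1-p/N)$. To our knowledge, even the existence of a limit for fixed $p$ was not known. Nothing happens at $p\asymp\log N$. Instead there is a transition at a finite value of $p$.

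\section{Main results and scheme of the proof}

Let $G$ be a graph on a set $V$ of $n$ vertices, with adjacency matrix $B$, and put $\g(G)=\g(B)$. In ensemble (S), let $G_{N,p}$ be the graph with $B=A_{N,p}$. In ensemble (I), let it be the bipartite graph of rows and columns, so that $n=2N$. In both cases $\g(A_{N,p})=\g(G_{N,p})$.

A {\it weight} is a function $w:V\to[0,\infty)$. We write $w(S)=\sum_{x\in S}w(x)$ and
$$
H_w(x,y)=\sqrt{w(x)w(y)}\,B(x,y),\qquad \cE(w)=\|H_w\|_1=\Tr|H_w|.
$$
It is well known (see Lemma 3.1) that
$$
\g(G)=\max\{\cE(w):\ w(V)=1\}. \eqno(2.1)
$$

A {\it local weight} is a bounded function $f(G,x)\ge0$ of a rooted, locally finite graph with two properties. It depends only on the isomorphism class of the ball of some fixed radius around $x$, and it vanishes when $\deg x$ exceeds some fixed number $\Delta$. It defines a weight $f_G=f(G,\cdot)$ on every graph, and the corresponding operator $H_f$ has norm at most $\Delta\sup f$.

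Let $(T,o)$ be the Galton--Watson tree with Poisson offspring of mean $p$. Write $\E f=\E f(T,o)$ and, with $H_f$ acting on $\ell^2(T)$, set
$$
\cE_p(f)=\E\,\langle\delta_o,|H_f|\delta_o\rangle,\qquad
\Gamma(p)=\sup\{\cE_p(f):\ f\text{ local},\ \E f=1\}. \eqno(2.2)
$$

\medskip\noindent{\bf Theorem 2.1.}
{\it For every fixed $p>0$, in both ensembles,
$$
\lim_{N\to\infty}\g(A_{N,p})=\Gamma(p)
$$
in probability and in mean.}

\medskip
Let $w_N$ be any maximizer in (2.1) for $G_{N,p}$. We measure its localization by
$$
m_N(\delta)=\max\{w_N(S):\ |S|\le\delta n\}.
$$

\medskip\noindent{\bf Theorem 2.2.}
{\it The function $\Gamma$ is continuous on $(0,\infty)$. There is a number $p_c$, with $1.34<p_c<8.48$, such that $\Gamma=2$ on $(0,p_c]$ and $\Gamma$ is strictly increasing on $[p_c,\infty)$. Moreover:

(a) if $p<p_c$, then $m_N(\delta)\to1$ in probability for every $\delta>0$;

(b) if $p>p_c$, then for every $\vep>0$ there is $\delta>0$ with $\P\{m_N(\delta)>\vep\}\to0$.}

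\medskip\noindent{\bf Theorem 2.3.}
{\it If $p=p(N)$ satisfies $p(1-p/N)\to\infty$, then in both ensembles
$$
\lim_{N\to\infty}\frac{\g(A_{N,p})}{\sqrt{p(1-p/N)}}=\frac{8}{3\pi}
$$
in probability and in mean.}

\medskip\noindent{\it Remarks.}

1. The giant component appears at $p=1$, but the limit of the norm stays equal to $2$ beyond this point.

2. Theorems 2.1 and 2.3 and a diagonal argument give $\Gamma(p)\sim\frac{8}{3\pi}\sqrt p$ as $p\to\infty$.

\medskip
The maximizer in (2.1) may depend on the whole graph, and it may live on very few vertices. The proof deals with this in three steps.

(i) Every weight splits into a heavy part, carried by a small set, and a light part, bounded by a multiple of the average. The two parts hardly interact. Small subgraphs have nearly the edge density of trees, so the heavy part contributes at most $2$ per unit mass.

(ii) The light part can be replaced, without loss, by its averages over vertices with isomorphic neighbourhoods. This leads to (2.2).

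(iii) On a tree, the entries of a matrix can be multiplied by phases without changing its singular values. It follows that adding random edges strictly increases $\cE(w)$ whenever $w$ has a non-trivial light part.

The division into a local convex problem and a first-moment bound for small sets is the one used by Anantharam and Salez \cite{AS} for the densest subgraph problem. Step (iii) uses a form of Haagerup's complex convexity inequality for the trace class \cite{DGT}; we prove the version we need.

Section 3 contains the deterministic estimates and Section 4 the facts about the random graph. The reduction to the tree is made in Section 5. The three theorems are proved in Sections 6--8 and discussed in Section 9.

\section{Weights and majorants}

The three lemmas of this section are variants of known facts (see \cite{M,DD,HSS}). We include the short proofs.

Let $B$ be any real symmetric matrix, and define $H_w$ and $\cE(w)$ as above. Call a symmetric matrix $Y$ a {\it majorant} of $B$ if $Y-B$ and $Y+B$ are both positive semidefinite. Let $D_u$ denote the diagonal matrix with diagonal $u$.

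\medskip\noindent{\bf Lemma 3.1.}
{\it Formula (2.1) holds for $B$, and $\|D_uBD_v\|_1\le\g(B)\|u\|\|v\|$ for all vectors $u,v$. If $Y$ is a majorant of $B$, then
$$
\cE(w)\le\sum_xw(x)Y(x,x). \eqno(3.1)
$$}

\noindent{\it Proof.}
By duality, $\g(B)$ is also the norm of the multiplier on the trace class. The unit ball of that class is the convex hull of the matrices $uv^T$ with unit vectors $u,v$. Hence $\g(B)=\max\|D_uBD_v\|_1$ over unit vectors.

If $Y$ is a majorant, then $B=Y^{1/2}CY^{1/2}$ with $\|C\|\le1$. Therefore
$$
\|D_uBD_v\|_1\le\|D_uY^{1/2}\|_2\,\|Y^{1/2}D_v\|_2\le\sum_x\frac{|u(x)|^2+|v(x)|^2}{2}\,Y(x,x).
$$
Taking $u=v=\sqrt w$ gives (3.1).

Now let $u,v$ be unit vectors and put $w=(|u|^2+|v|^2)/2$. By continuity we may assume $w>0$. The matrix $Y=D_w^{-1/2}|H_w|D_w^{-1/2}$ is a majorant, and for it the last sum equals $\cE(w)$. This proves (2.1). $\Box$

\medskip
For $S\subset V$, the difference between $H_w$ and $H_{w1_{V\setminus S}}$ is the sum of an $S\times V$ block and a $(V\setminus S)\times S$ block. By the lemma,
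$$
|\cE(w)-\cE(w1_{V\setminus S})|\le2\g(B)\sqrt{w(S)\,w(V)}. \eqno(3.2)
$$

We return to graphs. Let $e(S)$ be the number of edges inside $S$, and put
$$
\rho(G)=\max_{S\ne\emptyset}\frac{e(S)}{|S|},\qquad
\rho_\delta(G)=\max_{0<|S|\le\delta n}\frac{e(S)}{|S|},\qquad
d(G)=\Big(\frac1n\sum_x(\deg x)^2\Big)^{1/2}.
$$
A maximum over the empty family is $0$. Let $G^{(3)}$ be the subgraph induced by the vertices of degree at least $3$.

\medskip\noindent{\bf Lemma 3.2.}
{\it For every finite graph, $\g(G)\le2\sqrt{\rho(G)}$ and $\g(G)\le\max\{2,\,1+\rho(G^{(3)})\}$.}

\medskip\noindent{\it Proof.}
By the max-flow min-cut theorem, each edge can be divided between its two ends so that no vertex receives more than $\rho(G)$ in total. In other words, $B=\Theta+\Theta^T$, where $\Theta$ has entries in $[0,1]$ and row sums at most $\rho(G)$. For $t>0$,
$$
t^{-1}\Theta\Theta^T+tI\pm B=t^{-1}(\Theta\pm tI)(\Theta\pm tI)^T .
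$$
So $t^{-1}\Theta\Theta^T+tI$ is a majorant, and its diagonal is at most $\rho(G)/t+t$. The first bound follows from (2.1) and (3.1).

For the second bound, let $B_0$ be the adjacency matrix of the edges with both ends of degree at most $2$. Its degree matrix $D_0$ is a majorant of $B_0$. Give every edge with exactly one end of degree at most $2$ entirely to that end, and divide the edges of $G^{(3)}$ as above. This gives $B-B_0=\Theta+\Theta^T$ with $\Theta\Pi=\Theta$, where $\Pi$ is the coordinate projection onto the vertices of $G^{(3)}$.

Expanding $(\Theta\pm\Pi)(\Theta\pm\Pi)^T$ shows that $\Theta\Theta^T+\Pi+D_0$ is a majorant of $B$. Its diagonal entry at $x$ equals $\deg x$ if $\deg x\le2$, and is at most $1+\rho(G^{(3)})$ otherwise. $\Box$

\medskip
In particular $\g\le2$ for forests. This constant cannot be lowered.

\medskip\noindent{\bf Lemma 3.3.}
{\it On the complete $q$-ary rooted tree of depth $L$, where $q\ge2$ and $L\ge1$, let $w=q^{-j}$ at depth $j$. Then $w(V)=L+1$ and $\cE(w)\ge2L(1-1/q)$.}

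\medskip\noindent{\it Proof.}
Let $R(x,y)=q^{-1/2}$ if $y$ is a child of $x$, and $0$ otherwise. Then $H_w=D_wR+R^TD_w$, and $RR^T$ is the coordinate projection onto the vertices that are not leaves.

Hence $P=I-R^TR$ is an orthogonal projection with $RP=0$ and $P(x,x)\ge1-1/q$. The matrix $Q=PR+R^TP$ is block off-diagonal with respect to $P$, so $\|Q\|\le1$. Therefore
$$
\cE(w)\ge\Tr H_wQ=2\Tr D_wRR^TP\ge2L(1-1/q).\qquad\Box
$$

The next statement separates the heavy and light parts of a weight.

\medskip\noindent{\bf Proposition 3.4.}
{\it Let $w(V)=n$ and $K\ge2$. Put $L=\{w\le K\}$, $M=\{K<w\le K^6\}$ and $U=\{w>K^6\}$. Then
$$
\cE(w)\le\cE(w1_L)+2\sqrt{\rho_{1/K}(G)}\;w(U)+2\g(G)\sqrt{n\,w(M)}+\frac{2n\sqrt{d(G)}}{K}. \eqno(3.3)
$$}

\noindent{\it Proof.}
By (3.2), deleting $M$ costs at most the third term. Since $|U|\le n/K^6$, Lemma 3.2 applied to the subgraph induced by $U$ bounds the $U\times U$ block by the second term.

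The trace norm of the $U\times L$ block is at most the sum of the Euclidean norms of its rows. Applying the Cauchy--Schwarz inequality twice, we bound this sum by
$$
\sum_{x\in U}\sqrt{Kw(x)\deg x}\le\Big(Kn\sum_{x\in U}\deg x\Big)^{1/2}
\le\Big(Kn\sqrt{n|U|}\;d(G)\Big)^{1/2}\le\frac{n\sqrt{d(G)}}{K}.
$$
The $L\times U$ block has the same trace norm. $\Box$

\section{Small subgraphs and typical sequences}

We write w.h.p.\ for ``with probability tending to one''.

\medskip\noindent{\bf Lemma 4.1.}
{\it Let $G=G_{N,p}$, where either $p$ is fixed, or $p\to\infty$ and $p\le N/2$.

(a) For an absolute constant $C$ we have $\E\rho(G)\le C(p+1)$, and w.h.p.\ both $\rho(G)$ and $d(G)$ are at most $C(p+1)$.

(b) For every $\vep>0$ there is $\delta>0$ such that w.h.p.\ $\rho_\delta(G)\le1+\vep$ if $p$ is fixed, and $\rho_\delta(G)\le\vep p$ if $p\to\infty$.}

\medskip\noindent{\it Proof.}
If $|S|=s$, then $e(S)$ is binomial with mean at most $s^2p/n$. So $\P\{e(S)\ge ts\}\le(eps/(tn))^{ts}$. There are at most $(en/s)^s$ such sets, and thus
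$$
\P\{\rho_\delta(G)\ge t\}\le\sum_{1\le s\le\delta n}b_s^{\,s},\qquad
b_s=e\Big(\frac{ep}{t}\Big)^t\Big(\frac sn\Big)^{t-1}. \eqno(4.1)
$$

For $\delta=1$ and $t\ge2ep+3$ we have $b_s\le e2^{-t}(s/n)^2\le1/2$. The sum is then $O(2^{-t}n^{-2})$, which gives both claims about $\rho$.

For fixed $p$, take $t=1+\vep$ and choose $\delta$ so small that $b_s\le1/2$ for $s\le\delta n$. The sum is $O(n^{-\vep})$. For $p\to\infty$, take $t=\vep p$ and $\delta=\vep/(2e)$. Then $b_s\le(e^2/\vep)2^{1-t}\to0$ uniformly in $s$. This proves (b).

It remains to bound $d(G)$. For fixed $p$, the variable $d(G)^2$ has mean at most $p^2+p$ and variance $O(1/N)$, because two degrees share at most one edge variable. For $p\to\infty$, use
$$
d(G)\le p+\Big(n^{-1}\sum_x(\deg x-\E\deg x)^2\Big)^{1/2}.
$$
The expression under the root has mean at most $p$, so Markov's inequality applies. $\Box$

\medskip
From here to the end of Section 7, $p$ is fixed. Let $T_r$ be the ball of radius $r$ around the root of $T$. Call a deterministic sequence of finite graphs $G_k$, with $n\to\infty$, {\it typical} if:

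(T1) for every $r$, the law of the $r$-ball around a uniformly chosen vertex of $G_k$ converges in total variation to the law of $T_r$;

(T2) $\rho(G_k)$ and $d(G_k)$ are bounded;

(T3) $\lim_{\delta\to0}\limsup_k\rho_\delta(G_k)\le1$.

\medskip
By Lemma 3.2, $\g(G_k)$ is bounded along a typical sequence.

For $G_{N,p}$, in either ensemble, the convergence (T1) holds in probability. This is the standard local limit theorem; see \cite[Chapters 2 and 3]{H}. Together with Lemma 4.1 and a diagonal choice, it gives the following selection principle. If $\Omega_{N,k}$ are events with $\limsup_N\P(\Omega_{N,k})>0$ for every $k$, then there are $N_k\to\infty$ and realizations $G_k\in\Omega_{N_k,k}$ that form a typical sequence.

It is therefore enough to prove our statements about convergence in probability along typical sequences. In doing so we may pass to subsequences.

\section{Reduction to the rooted tree}

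\noindent{\bf Lemma 5.1.}
{\it Let $G_k$ be typical and let $f$ be a local weight. Then
$$
n^{-1}f_{G_k}(V)\to\E f,\qquad n^{-1}\cE(f_{G_k})\to\cE_p(f). \eqno(5.1)
$$
Consequently $2\le\Gamma(p)\le\liminf_k\g(G_k)<\infty$.}

\medskip\noindent{\it Proof.}
For a polynomial $\varphi$, the entry $\varphi(H_f)(x,x)$ is a bounded function of a ball of fixed radius around $x$. By (T1) its average over $x$ converges to its expectation on $T$. The norm of $H_f$ is bounded uniformly over all graphs, so we may approximate $|t|$ uniformly by polynomials. This proves (5.1), and (2.1) gives the upper bound on $\Gamma(p)$.

For the lower bound, put $f(G,x)=q^{-j}$ if the component of $x$ is the tree of Lemma 3.3 and $x$ has depth $j$ in it. Put $f=0$ otherwise. This is a local weight with $\E f>0$. On every finite graph,
$$
\cE(f_G)\ge\frac{2L(1-1/q)}{L+1}\,f_G(V).
$$
Pass to the limit by (5.1), and let $q,L\to\infty$. $\Box$

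\medskip
Now let $w_k$ be a maximizing weight for $G_k$, rescaled so that $w_k(V)=n$. The value of $w_k$ at a uniformly chosen vertex has mean $1$, so its laws are tight. After passing to a subsequence, we may assume that this value converges in law to a variable $\xi\ge0$, and that $\g(G_k)\to\g_\infty$. Put
$$
u=1-\E\xi\in[0,1],\qquad s=\E\min(\xi,1). \eqno(5.2)
$$
Thus $u$ is the share of the mass that escapes to sets of $o(n)$ vertices.

\medskip\noindent{\bf Theorem 5.2.}
{\it For every $\eta>0$ there is a local weight $f$ such that
$$
\g_\infty\le\cE_p(f)+2u+\eta,\qquad \E f\le1-u+\eta,\qquad \E\min(f,1)\ge s-\eta. \eqno(5.3)
$$}

\noindent{\it Proof.}
{\it Step 1: truncation.}
Apply Proposition 3.4 to $w_k$, with $K$ such that neither $K$ nor $K^6$ is an atom of $\xi$. As $k\to\infty$,
$$
\frac{w_k(L)}{n}\to\E\,\xi1_{\xi\le K},\qquad
\frac{w_k(M)}{n}\to\E\,\xi1_{K<\xi\le K^6},\qquad
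\frac{w_k(U)}{n}\to1-\E\,\xi1_{\xi\le K^6}.
$$
The first limit is at most $1-u$. As $K\to\infty$, the second tends to $0$ and the third to $u$.

Let $V_\Delta$ be the set of vertices of degree at most $\Delta$. Its complement has at most $n\,d(G_k)^2/\Delta^2$ elements. Put $v_k=w_k1_{L\cap V_\Delta}$. Choose first $K$ and then $\Delta$ large. By (3.2), (3.3), (T2) and (T3),
$$
\g_\infty\le\liminf_k\frac{\cE(v_k)}{n}+2u+\frac\eta2,\qquad
\liminf_k\frac1n\sum_x\min(v_k(x),1)\ge s-\eta. \eqno(5.4)
$$
Also $0\le v_k\le K$ and $\limsup_kn^{-1}v_k(V)\le1-u$.

\smallskip
{\it Step 2: averaging over neighbourhoods.}
Consider $r\ge1$ and a rooted tree $\tau$ with $\P\{T_r=\tau\}>0$. Average $v_k$ over the vertices whose $r$-ball is $\tau$. Along a further subsequence, these averages converge for all $r$ and $\tau$ to numbers $g_r(\tau)\in[0,K]$. Put $g_r=0$ on all other balls.

Let $h$ be a bounded function of the $R$-ball. By (T1) and bounded convergence,
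$$
\frac1n\sum_xv_k(x)\,h(G_k,x)\to\E\,[g_R(T_R)\,h(T,o)].
$$
A function of the $r$-ball is also a function of the $R$-ball for $R\ge r$. Hence $g_r(T_r)$ is a bounded martingale. It converges in $L^1$ to a variable $g$, and for every such $h$,
$$
\frac1n\sum_xv_k(x)\,h(G_k,x)\to\E\,[gh]. \eqno(5.5)
$$
Taking $h=1$ gives $\E g\le1-u$.

Let $a=\eta/4$ and $\Lambda=\Delta(K+a)$. Choose $r$ so large that $\E|g-g_r|\le a^2/(\Lambda+a)$, and define
$$
f=(g_r+a)\,1_{\deg\le\Delta}.
$$
Then $\E f\le1-u+a$. Since $g_r$ vanishes when the root has degree above $\Delta$, we have $f\ge g_r$. Apply Jensen's inequality to the concave function $\min(\cdot,1)$ on each class of vertices with a given $r$-ball. With (5.4), this gives $\E\min(f,1)\ge s-\eta$.

\smallskip
{\it Step 3: a local majorant.}
Choose a polynomial $\varphi$ with $|t|\le\varphi(t)\le|t|+a$ on $[-\Lambda,\Lambda]$. On $V_\Delta$ we have $f\ge a$, and the matrix
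$$
Y=D_f^{-1/2}\varphi(H_f)D_f^{-1/2}
$$
is a majorant of the adjacency matrix of the subgraph induced by $V_\Delta$.

Its diagonal is $h(G_k,x)=\varphi(H_f)(x,x)/f(G_k,x)$. Extend $h$ by zero outside $V_\Delta$. Then $h$ is a function of a ball of fixed radius, and $0\le h\le(\Lambda+a)/a$. Since $v_k$ is supported in $V_\Delta$, relations (3.1) and (5.5) give
$$
\limsup_k\frac{\cE(v_k)}{n}\le\E\,[gh]\le\E\,[g_rh]+a\le\E\,[fh]+a\le\cE_p(f)+2a.
$$
Together with (5.4), this proves the first inequality in (5.3). $\Box$

\section{Proof of Theorem 2.1}

By homogeneity, $\cE_p(f)\le\Gamma(p)\,\E f$ for every local weight. Letting $\eta\to0$ in Theorem 5.2, we obtain
$$
\g_\infty\le(1-u)\,\Gamma(p)+2u. \eqno(6.1)
$$
By Lemma 5.1, the right-hand side is at most $\Gamma(p)$ and the left-hand side is at least $\Gamma(p)$. So $\g(G_k)\to\Gamma(p)$ along every typical sequence. The selection principle gives convergence in probability.

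By Lemmas 3.2 and 4.1, $\E\g(G_{N,p})^2\le4C(p+1)$. Hence the convergence also holds in mean. $\Box$

\medskip
Since $\g_\infty=\Gamma(p)$, inequality (6.1) also shows that
$$
\Gamma(p)>2\quad\Longrightarrow\quad u=0. \eqno(6.2)
$$

\section{Proof of Theorem 2.2}

We first measure the effect of adding random edges.

\medskip\noindent{\bf Proposition 7.1.}
{\it Let $p'=p+b$ with $b>0$. For every local weight $f$ and every $\vep>0$,
$$
\cE_p(f)+\vep\,be^{-2b}\,(\E\sqrt f\,)^2\le(1+2\vep^2)\,\Gamma(p')\,\E f, \eqno(7.1)
$$
where the expectations refer to the tree with parameter $p$.}

\medskip\noindent{\it Proof.}
Take $G'=G_{N,p'}$. Declare each edge {\it old} with probability $p/p'$, independently, and {\it new} otherwise. The old edges form a copy $G$ of $G_{N,p}$. The coloured graph converges locally in probability to the tree in which every vertex has independent Poisson numbers of old and new child edges, with means $p$ and $b$.

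Fix $\Delta'\ge1$. Put $w(x)=f(G,x)$ if $x$ meets at most $\Delta'$ new edges, and $w(x)=0$ otherwise. Write the matrix $H_w$ of $G'$ as $X+Z$, where $X$ is supported on old edges and $Z$ on new edges. For complex $z$ with $|z|=1$, put $M_z=X+\bar zZ$. These matrices have uniformly bounded operator norms.

We claim that, uniformly in $z$,
$$
n^{-1}\|M_z\|_1-n^{-1}\|M_1\|_1\to0\quad\text{in probability}. \eqno(7.2)
$$
The entry $(M_zM_z^*)^j(x,x)$ is a sum over closed walks of length $2j$. Entries of $M_z$ are used at odd steps, and their complex conjugates at even steps. Suppose that the $j$-ball around $x$ is a tree. Then a closed walk crosses each edge equally often in the two directions, and crossings in opposite directions occur at steps of opposite parity. So the phases cancel and the entry does not depend on $z$. This applies to all but $o(n)$ vertices. Uniform approximation of $\sqrt t$ by polynomials proves (7.2).

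Let $Q$ be the adjacency matrix of those new edges that meet no other new edge. They form a matching, so $\|Q\|\le1$. Let $O$ be a real symmetric orthogonal matrix with $XO=|X|$. The matrix $S_z=zQO-\bar zOQ$ is skew-Hermitian and has norm at most $2$. Hence $e^{\vep S_z}O$ is unitary, and $\|e^{\vep S_z}-I-\vep S_z\|\le2\vep^2$. It follows that
$$
{\rm Re}\,\Tr M_z(I+\vep S_z)O\le(1+2\vep^2)\,\|M_z\|_1 .
$$
Now $S_zO=zQ-\bar zOQO$, so the average of the left-hand side over the unit circle is $\|X\|_1+\vep\Tr ZQ$. By (7.2) and (2.1),
$$
\|X\|_1+\vep\Tr ZQ\le(1+2\vep^2)\,\g(G')\,w(V)+o(n). \eqno(7.3)
$$

In the limit tree, the root meets an edge of $Q$ with probability $be^{-2b}$. Given this event, the trees of old edges at the two ends of that edge are independent copies of $T$. Therefore
$$
n^{-1}\Tr ZQ\to be^{-2b}(\E\sqrt f\,)^2.
$$
Also $\g(G')\to\Gamma(p')$ and $w(V)\le f_G(V)$. Finally, by (3.2) and (5.1), $n^{-1}\|X\|_1$ approaches $\cE_p(f)$ when first $N\to\infty$ and then $\Delta'\to\infty$. Divide (7.3) by $n$ and take these limits to get (7.1). $\Box$

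\medskip\noindent{\it Monotonicity and continuity.}
Take a typical sequence for $p$, with $u$ and $s$ as in (5.2). Combine (5.3) with (7.1), using $\sqrt f\ge\min(f,1)$ and $\Gamma(p')\ge2$. Letting $\eta\to0$, we find
$$
\Gamma(p)\le(1+2\vep^2)\,\Gamma(p')-\vep\,be^{-2b}s^2\qquad\text{for all }\vep>0.
$$
Taking $\vep$ small shows that, for every $p'>p$,
$$
\Gamma(p)\le\Gamma(p'),\quad\text{with strict inequality if }s>0. \eqno(7.4)
$$

In the coupling above, the conditional expectation of the adjacency matrix of $G$, given $G'$, is $p/p'$ times that of $G'$. Since $\g$ is a norm, $\E\g(G)\ge(p/p')\,\E\g(G')$. Thus $\Gamma(p')\le(p'/p)\,\Gamma(p)$, and $\Gamma$ is continuous.

\medskip\noindent{\it Location of the transition.}
Suppose that $p(1-e^{-p})<1$. A vertex of $T$ other than the root has degree at least $3$ exactly when it has at least two children. So the exploration of a cluster of such vertices is a branching process with mean offspring
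$$
\sum_{j\ge2}j\,e^{-p}\frac{p^j}{j!}=p(1-e^{-p})<1,
$$
and the cluster is almost surely finite.

By (T1), all but $o(n)$ vertices of $G_k^{(3)}$ then lie in components of $G_k^{(3)}$ that are trees. Applying (T3) to the remaining vertices gives $\limsup_k\rho(G_k^{(3)})\le1$. By Lemma 3.2, $\Gamma(p)=2$. This argument applies to $p=1.345$.

In the other direction, $\E\,n^{-1}\Tr B^2\to p$ and $\E\,n^{-1}\Tr B^4\to2p^2+p$. Use the constant weight in (2.1), and apply H\"older's inequality to the mean spectral measure. This gives
$$
\Gamma(p)\ge\frac{p^{3/2}}{(2p^2+p)^{1/2}}=\frac{p}{\sqrt{2p+1}},
$$
which exceeds $2$ when $p>4+2\sqrt5=8.472\ldots$

Hence $p_c=\sup\{p:\Gamma(p)=2\}$ lies in the stated interval. By monotonicity and continuity, $\Gamma=2$ on $(0,p_c]$.

\medskip\noindent{\it The two phases.}
Let $p<p_c$, and take $p'=p_c$ in (7.4). Then $s=0$, that is, $\xi=0$. So for every $\eta>0$ only $o(n)$ vertices have $w_k>\eta$, while the other vertices carry mass at most $\eta n$. This proves (a).

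Let $p>p_c$. By (6.2) we have $u=0$, so $\E\xi=1$ and $s>0$. Then (7.4) gives $\Gamma(p)<\Gamma(p')$ for all $p'>p$.

If (b) failed for some $\vep$, the selection principle would give a typical sequence and sets $S_k$ with $|S_k|\le n/k$ and $w_k(S_k)>\vep n$. For every $K$, the vertices with $w_k>K$ would then carry mass at least $(\vep-K/k)n$. This forces $u\ge\vep$, a contradiction. Theorem 2.2 is proved. $\Box$

\section{Proof of Theorem 2.3}

The identity matrix and the all-ones matrix have multiplier norm $1$. So exchanging zeros and ones changes $\g$ by at most $2$, and we may assume $p\le N/2$. Put
$$
\sigma^2=p(1-p/N)\in[p/2,\,p],\qquad \tilde B=\sigma^{-1}(B-\E B),\qquad \kappa=\frac{8}{3\pi}.
$$
Note that $\g(\E B)\le2$. We first show that
$$
R_N=\frac1n\sum_x\Big|\,|\tilde B|(x,x)-\kappa\,\Big|\to0\quad\text{in mean}. \eqno(8.1)
$$

This follows from Wigner's count of closed walks \cite{W}, with the starting point fixed. Each random entry $\zeta$ of $\tilde B$ satisfies $\E\zeta=0$, $\E\zeta^2=1/N$ and $\E|\zeta|^j\le N^{-1}\sigma^{2-j}$ for $j\ge2$.

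Consider one or two closed walks from $x$ of total length $\ell$. Suppose they cover a graph with $v$ vertices and $m$ edges. They contribute only if every edge is used at least twice. All walks of a given shape then contribute $O(N^{v-1-m}\sigma^{2m-\ell})$, where $v\le m+1$ and $2m\le\ell$. Since $\sigma\to\infty$, only trees with every edge used exactly twice survive, and each such shape contributes $1+o(1)$.

A closed walk on a tree uses every edge an even number of times. So a surviving pair of walks has no common edge, and hence no common vertex except $x$. Therefore
$$
\E\,\tilde B^j(x,x)\to m_j,\qquad \E\,[\tilde B^j(x,x)]^2\to m_j^2,
$$
where $m_j$ is the $j$-th moment of the semicircle law. Thus the spectral measure of $\tilde B$ at $x$ converges to this law in probability, together with its second moment. It follows that
$$
|\tilde B|(x,x)\to\frac1{2\pi}\int_{-2}^{2}|t|\sqrt{4-t^2}\,dt=\kappa
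$$
in probability. Since $\E\,[\,|\tilde B|(x,x)]^2\le\E\,\tilde B^2(x,x)\le1$, the convergence holds in mean. The law of this entry does not depend on $x$, so (8.1) follows.

The constant weight now gives the lower bound
$$
\g(B)\ge\sigma\g(\tilde B)-2\ge\sigma(\kappa-R_N)-2. \eqno(8.2)
$$

For the upper bound, let $w$ be a maximizing weight with $w(V)=n$. Fix $\vep>0$ and an integer $J$. Take $\delta$ from Lemma 4.1(b), fix $K_0\ge\max(2,1/\delta)$, and put $K_j=K_0^{6^j}$.

The sets $\{K_j<w\le K_{j+1}\}$, $0\le j<J$, are disjoint, so one of them has mass at most $n/J$. Apply Proposition 3.4 with the corresponding $K=K_j$. Since $|\tilde B|$ is a majorant of $\tilde B$, Lemma 3.1 gives
$$
\cE(w1_L)\le\sigma\sum_{x\in L}w(x)\,|\tilde B|(x,x)+2n\le n\,(\sigma\kappa+\sigma K_JR_N+2).
$$
By Lemmas 3.2 and 4.1, w.h.p.\ $\rho_{1/K}\le\vep p$, and both $\g(B)$ and $\sqrt{d(G)}$ are $O(\sigma)$. So (3.3) yields, w.h.p.,
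$$
\frac{\g(B)}{\sigma}\le\kappa+K_JR_N+\frac2\sigma+C'\Big(\sqrt\vep+\frac1{\sqrt J}+\frac1{K_0}\Big)
$$
with an absolute constant $C'$. The last term can be made arbitrarily small. Together with (8.1) and (8.2), this proves convergence in probability.

Finally, $\E\g(B)^2\le4\E\rho(G)=O(\sigma^2)$, so the convergence holds in mean as well. $\Box$

\section{Summary and discussion}

The multiplier norm of a sparse random matrix results from a competition between two kinds of weights. Weights carried by few vertices see only subgraphs that are nearly forests. For them the best value is $2$, approached on deep trees with large branching, and such trees are present for every $p>0$. Weights spread over a positive fraction of the vertices see the Galton--Watson tree, and their value grows like $\frac{8}{3\pi}\sqrt p$. The second kind takes over at $p_c$.

This explains the contrast with the operator norm. A vertex of large degree $D$ produces an eigenvalue of size at least $\sqrt D$, but a star of any degree has multiplier norm $1$. Exceptional rows therefore do not affect the leading term in Theorem 2.3, and the scale $\log N$ plays no role.

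The upper bound of Sections 5 and 6 did not use the Poisson law. Let a sequence of graphs satisfy (T1)--(T3) with some other limit tree, and define $\Gamma$ by (2.2) for that tree. The same proof gives
$$
\Gamma\le\liminf_k\g(G_k)\le\limsup_k\g(G_k)\le\max(\Gamma,2).
$$
On a regular tree every local weight is constant. In that case $\Gamma$ is the first absolute moment of the Kesten--McKay law, and it is the limit whenever it is at least $2$.

We have not found a closed form for $\Gamma(p)$ above $p_c$, and our bounds on $p_c$ are crude. The exact value of $p_c$, and the behaviour of the maximizers at $p=p_c$, remain open.

\end{document}
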